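\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tp}{{}^{\mathrm t}}

\begin{document}
\title{A short proof of the representation formula for discrete indefinite affine spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We give a short proof of the loop group representation formula of Kobayashi and Matsuura for discrete indefinite affine spheres. Each discrete potential is a product of two elementary loops, and a degree estimate for such products replaces the computations with coefficients of Birkhoff factors. The argument treats proper and improper affine spheres together. It also shows that an extended frame has its Birkhoff decompositions on the whole lattice.
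\end{abstract}

\maketitle

\section*{Introduction}

Affine spheres go back to Tzitzeica \cite{Tz}, and they are among the basic surfaces in the affine differential geometry of Blaschke \cite{Bl}. In asymptotic coordinates an indefinite affine sphere is governed by the Tzitzeica equation when it is proper, and by the Liouville equation when it is improper. Both equations have integrable difference analogues with a geometric meaning. Bobenko and Schief \cite{BS1}, \cite{BS2} found the discrete proper affine spheres, and Matsuura and Urakawa \cite{MU} found the improper ones, which correspond to Hirota's discrete Liouville equation \cite{Hi}.

The frames of these surfaces depend on a spectral parameter, so they can be studied by factorizing loops. Krichever \cite{Kr} separated the variables of the sine-Gordon equation in this way. The method was carried over to smooth affine spheres by Dorfmeister and Eitner \cite{DE}, and to discrete pseudospherical surfaces by Kobayashi \cite{Ko}. Kobayashi and Matsuura \cite[Theorem 2.2]{KM} then proved that discrete indefinite affine spheres correspond to pairs of potentials, each depending on one lattice variable. Their proof expands the Birkhoff factors and their inverses up to third order and compares coefficients. It needs further computations to show that certain coefficients do not vanish, and it separates the proper and improper cases at several steps.

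In this paper we prove that theorem without computing any coefficient of a Birkhoff factor beyond the constant term. The passage from a surface to its potentials follows by restricting the frame to the two coordinate axes. For the opposite passage we write a potential as a product of two elementary loops. A degree estimate then shows that the Maurer--Cartan form of the new frame is again such a product. One row of the compatibility condition suffices to recover the surface.

Several ingredients have precedents. Reading potentials off the axes is the idea of Wu's formula \cite{Wu}, and it is used on the lattice in \cite[Theorem 2.1]{Ko}. The two expressions \eqref{eq:MC} for the Maurer--Cartan form are the usual starting point, as in \cite{KM}. The degree estimate is modelled on the Bruhat decomposition of loop groups \cite{PS}, \cite{Ku}, although we use no result from that theory. The row that we single out is the conormal, whose role in the discrete theory was brought out in \cite{BS2}.

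Section \ref{sc:loop} introduces the loop group and proves the degree estimate. In Section \ref{sc:discrete} we recall discrete affine spheres and prove the representation formula, Theorem \ref{thm:main}. We end with the construction of improper affine spheres from two plane curves, and with an example.

\section{Twisted loop groups}\label{sc:loop}

\subsection{Preliminaries}

We fix $H\in\{-1,0\}$ and write $h=-H$. Put $q=e^{2\pi\sqrt{-1}/3}$ and
\[
T=\begin{bmatrix}0&1&0\\1&0&0\\0&0&h\end{bmatrix},\quad
S=\begin{bmatrix}0&1&0\\1&0&0\\0&0&1\end{bmatrix},\quad
Q=\diag(q,q^2,1),\quad D(k)=\diag(k,k^{-1},1).
\]
Let $\Lambda$ be the group of smooth loops $\phi\colon\mathbb{S}^1\to\mathrm{SL}_3\mathbb{C}$ which have real Fourier coefficients and satisfy
\begin{align}
\tp\phi(-\lambda)\,T\,\phi(\lambda)&=T,\label{eq:T}\\
\phi(q\lambda)&=Q\,\phi(\lambda)\,Q^{-1}.\label{eq:Q}
\end{align}
This is the group $\Lambda\mathrm{SL}_3\R$ of \cite{KM}. Condition \eqref{eq:Q} means that the entry $\phi_{ij}$ contains only powers $\lambda^l$ with $l\equiv i-j \pmod 3$.

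The subgroups $\Lambda^+$ and $\Lambda^-$ consist of the loops without negative and without positive powers of $\lambda$, respectively. The constant term of a loop in $\Lambda^\pm$ is diagonal by \eqref{eq:Q}, so it equals some $D(k)$ by \eqref{eq:T} and $\det\phi=1$. The loops with $k=1$ form the subgroup $\Lambda^\pm_*$. A \emph{Birkhoff decomposition} of a loop is a factorization in $\Lambda^+_*\cdot\Lambda^-$ or in $\Lambda^-_*\cdot\Lambda^+$. Each is unique when it exists, since $\Lambda^\pm_*\cap\Lambda^\mp=\{\id\}$. Finally,
\[
\phi^\vee(\lambda)=S\,\phi(\lambda^{-1})\,S
\]
defines an involutive automorphism of $\Lambda$, which exchanges $\Lambda^+$ with $\Lambda^-$ and $D(k)$ with $D(k)^{-1}$.

\subsection{Elementary loops}

The loops
\[
M(a)=\begin{bmatrix}1&\frac h2a^2\lambda^2&ha\lambda\\0&1&0\\0&a\lambda&1\end{bmatrix},\qquad
N(b)=\begin{bmatrix}1&0&0\\b\lambda&1&0\\0&0&1\end{bmatrix}\qquad(a,b\in\R)
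\]
form two one-parameter subgroups of $\Lambda^+_*$. We set
\begin{align}
X(a,b)&=M(a)N(b)=
\begin{bmatrix}1+\frac h2a^2b\lambda^3&\frac h2a^2\lambda^2&ha\lambda\\ b\lambda&1&0\\ ab\lambda^2&a\lambda&1\end{bmatrix},\label{eq:X}\\
Y(r,s)&=M(r)^\vee N(s)^\vee=
\begin{bmatrix}1&s\lambda^{-1}&0\\ \frac h2r^2\lambda^{-2}&1+\frac h2r^2s\lambda^{-3}&hr\lambda^{-1}\\ r\lambda^{-1}&rs\lambda^{-2}&1\end{bmatrix}.\label{eq:Y}
\end{align}
Diagonal matrices act on these loops by
\begin{equation}\label{eq:conj}
D(k)X(a,b)D(k)^{-1}=X(ka,k^{-2}b),\qquad
D(k)Y(r,s)D(k)^{-1}=Y(k^{-1}r,k^2s).
\end{equation}

\begin{Proposition}\label{prop:coset}
Let $a\neq0$ and $r\neq0$.
\begin{enumerate}
\item A loop in $\Lambda^+\cap\big(\Lambda^-X(a,b)\Lambda^-\big)$ has the form $X(a',b')D(k)$ with $a'\neq0$.
\item A loop in $\Lambda^-\cap\big(\Lambda^+Y(r,s)\Lambda^+\big)$ has the form $Y(r',s')D(k)$ with $r'\neq0$.
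\end{enumerate}
\end{Proposition}

\begin{proof}
The involution $\vee$ turns (1) into (2), so we prove (1). The degree of an entry is the supremum of the exponents of $\lambda$ occurring in it, with $\deg0=-\infty$. Put $(c_1,c_2,c_3)=(1,-1,0)$ and
\[
\cP_t=\{\phi\in\Lambda\mid \deg\phi_{ij}\le t\,(c_i-c_j)\ \text{for all}\ i,j\}\qquad(t\in\R).
\]
Each $\cP_t$ is closed under multiplication. The degree bounds for $\cP_1$, those for $\cP_{-1/2}$, and those which \eqref{eq:Q} imposes on $\Lambda^-$ are, in this order,
\[
\begin{bmatrix}0&2&1\\-2&0&-1\\-1&1&0\end{bmatrix},\qquad
\begin{bmatrix}0&-1&-1/2\\1&0&1/2\\1/2&-1/2&0\end{bmatrix},\qquad
\begin{bmatrix}0&-1&-2\\-2&0&-1\\-1&-2&0\end{bmatrix}.
\]
Thus $\cP_1$ contains $\Lambda^-$ and every $M(a)$, while $\cP_{-1/2}$ contains $\Lambda^-$ and every $N(b)$.

Let $\eta=\phi M(a)N(b)\psi\in\Lambda^+$ with $\phi,\psi\in\Lambda^-$. Absorbing a factor $D(k)^{-1}$ into $\psi$, we may assume $\eta\in\Lambda^+_*$. Since $\eta\in\cP_1\cP_{-1/2}$ and $\eta^{-1}\in\cP_{-1/2}\cP_1$, we have
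\begin{align*}
\deg\eta_{ij}&\le\max_l\big\{(c_i-c_l)-\tfrac12(c_l-c_j)\big\}=c_i+\tfrac12c_j+\tfrac32,\\
\deg(\eta^{-1})_{31}&\le\max_l\big\{-\tfrac12(c_3-c_l)+(c_l-c_1)\big\}=\tfrac12.
\end{align*}
The first estimate and \eqref{eq:Q} leave only
\[
\eta=\begin{bmatrix}1+x\lambda^3&y\lambda^2&z\lambda\\ b'\lambda&1&0\\ w\lambda^2&a'\lambda&1\end{bmatrix}
\]
with real constants $a',b',x,y,z,w$. Then $(\eta^{-1})_{31}=(a'b'-w)\lambda^2$, so the second estimate gives $w=a'b'$. The entries $(2,3)$, $(2,2)$ and $(1,2)$ of \eqref{eq:T} read
\[
z=ha',\qquad 2y=ha'^2,\qquad x=ha'w-b'y.
\]
Hence $\eta=X(a',b')$.

If $a'=0$, then $M(a)=\phi^{-1}N(b')\psi^{-1}N(-b)$ lies in $\cP_{-1/2}$. This is impossible, because its $(3,2)$-entry $a\lambda$ has degree $1$.
\end{proof}

\begin{Remark}
For $H=-1$, the loops $M$ and $N$ are the simple root subgroups of type $A_2^{(2)}$, and $\cP_1$, $\cP_{-1/2}$ are the corresponding minimal parabolic subgroups containing $\Lambda^-$. For $H=0$, condition \eqref{eq:T} does not involve the third row of $\eta$ and cannot give $w=a'b'$. This is the reason for estimating $\eta^{-1}$ as well.
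\end{Remark}

\section{Discrete indefinite affine spheres}\label{sc:discrete}

\subsection{Definitions}

Let $\Omega=I\times J$, where $I$ and $J$ are intervals of $\Z$ containing $0$ and $1$. They may be all of $\Z$. For a function $u=u^m_n$ on $\Omega$, the subscripts $1$ and $2$ denote the shifts $u_1=u^m_{n+1}$ and $u_2=u^{m+1}_n$. Formulas are understood wherever their terms are defined. In particular, the function $\omega$ and the frame $F$ below are attached to the lower left corners of the squares of $\Omega$.

We fix $\epsilon,\delta>0$ and $\xi_0=\tp[0,0,1]$. For a map $f\colon\Omega\to\R^3$ we put
\[
P=f_1-f,\quad R=f_2-f,\quad \nu=hf+(1-h)\xi_0,\quad \xi=\nu+\tfrac h2(P+R).
\]
With the normalizations of \cite[Section 2.1]{KM}, the map $f$ is a \emph{discrete indefinite affine sphere} with affine normal $\xi$ if the following conditions hold.
\begin{enumerate}
\item[(a)] At every vertex, the edges of $f$ which meet there lie in a plane.
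\item[(b)] There is a function $\omega$ with $P_2-P=R_1-R=\epsilon\delta\omega\,\xi$.
\item[(c)] $\det[P,R,\xi]=\epsilon\delta\omega g\neq0$, where $g=\big(1+\frac h2\epsilon\delta\omega\big)^{-1}$.
\end{enumerate}
It is \emph{proper} if $H=-1$ and \emph{improper} if $H=0$. By the definitions of $\xi$ and $g$, condition (b) is equivalent to the first line of
\begin{equation}\label{eq:gauss}
\begin{aligned}
R_1&=g^{-1}R+\epsilon\delta\omega\big(\nu+\tfrac h2P\big),&\qquad
P_2&=g^{-1}P+\epsilon\delta\omega\big(\nu+\tfrac h2R\big),\\
\nu_1&=\nu+hP,&\nu_2&=\nu+hR,
\end{aligned}
\end{equation}
and the second line follows from the definition of $\nu$.

The \emph{data} of $f$ are $(\omega,A,B)$, where
\begin{equation}\label{eq:AB}
\epsilon^3A_1g_1=\det[P,P_1,\nu_1],\qquad \delta^3B_2g_2=\det[R_2,R,\nu_2].
\end{equation}
By (a), one may write $\xi$ in place of $\nu$ here, as is done in \cite{KM}. The \emph{associated family} of $f$ consists of the discrete affine spheres $f^\lambda$, $\lambda\in\R^\times$, with data $(\omega,\lambda^3A,\lambda^{-3}B)$. The \emph{extended frame} of $f$ is
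\begin{equation}\label{eq:frame}
F=\left[\frac{P}{\epsilon\lambda},\ \frac{\lambda R}{\delta\omega g},\ \nu\right].
\end{equation}
Here $P,R,\nu$ are those of $f^\lambda$, which is placed by an equiaffine transformation so that $F^0_0=\id$. Condition (c) says that $\det F=1$.

\subsection{Loop group description}

We first recall the Lax pair of \cite{BS1} and \cite[Section 2.2]{KM}, now in factorized form. We include its verification for completeness.

\begin{Lemma}\label{lem:lax}
The extended frame satisfies $F_1=FU$ and $F_2=FV$ with
\[
U=X\Big(\epsilon,\frac{\epsilon A_1\omega}{\omega_1}\Big)D\Big(\frac{\omega_1g_1}{\omega}\Big)\in\Lambda^+,\qquad
V=Y\Big(\delta\omega g,\frac{\delta B_2}{\omega\omega_2g^2}\Big)D\Big(\frac1g\Big)\in\Lambda^-.
\]
In particular $F$ is a Laurent polynomial in $\lambda$ and takes values in $\Lambda$.
\end{Lemma}

\begin{proof}
Put $\kappa=\omega_1g_1/\omega$. By \eqref{eq:gauss}, the matrices $F_1$ and $FM(\epsilon)D(\kappa)$ have the same last two columns, and both have determinant $1$. So $U=M(\epsilon)D(\kappa)Z$, where $Z$ is the identity matrix with its first column replaced by some $\tp[1,x,y]$. Then $F_1^{-1}P=\epsilon\lambda\kappa^{-1}\,\tp[1,-x,-y]$. Condition (a) gives $y=0$, and \eqref{eq:AB} for $f^\lambda$ gives $x=\epsilon\kappa A_1g_1\lambda$.

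Likewise $V=M(\delta\omega g)^\vee D(1/g)Z'$, where $Z'$ is the identity matrix with its second column replaced by some $\tp[x',1,y']$. From $F_2^{-1}R=\delta\omega\lambda^{-1}\,\tp[-x',1,-y']$ we get $y'=0$ and $x'=\delta B_2/(\omega\omega_2\lambda)$. Moving the diagonal factors to the right by \eqref{eq:conj} gives the stated forms.
\end{proof}

Conversely, a frame whose Maurer--Cartan form has this shape comes from a surface, without any further condition on the coefficients. This plays the role of \cite[Proposition 2.1]{KM}.

\begin{Proposition}\label{prop:surface}
Suppose that $\hat F\colon\Omega\to\Lambda$ satisfies $\hat F^0_0=\id$, $\hat F_1=\hat F\hat U$ and $\hat F_2=\hat F\hat V$, where
\[
\hat U=X(a,b),\qquad \hat V=Y(r,s)D(k),
\]
and the functions $a$, $r$ have no zeros. Put $D^m_n=D(a^m_n/\epsilon)$. Then $(D^0_0)^{-1}\hat F^m_nD^m_n$ is the extended frame of a discrete indefinite affine sphere $f\colon\Omega\to\R^3$. If $H=-1$, its third column is $f^\lambda$.
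\end{Proposition}

\begin{proof}
We replace $\hat F$ by $(D^0_0)^{-1}\hat F$, which changes neither $\hat U$ nor $\hat V$. As $\hat F$ is a Laurent polynomial, we can evaluate it at $\lambda\in\R^\times$.

The inverses $\hat U^{-1}=N(-b)M(-a)$ and $\hat V^{-1}=D(k)^{-1}N(-s)^\vee M(-r)^\vee$ have the third rows $[0,-a\lambda,1]$ and $[-r\lambda^{-1},0,1]$. Hence the third row of the compatibility condition $\hat U_2^{-1}\hat V^{-1}=\hat V_1^{-1}\hat U^{-1}$ is
\[
[0,-ka_2\lambda,1]\,M(-r)^\vee=[-r_1\lambda^{-1},0,1]\,M(-a).
\]
Its three entries are
\[
r_1=r\big(1+\tfrac h2ka_2r\big),\qquad ka_2=a\big(1+\tfrac h2ar_1\big),\qquad hka_2r=har_1.
\]
We substitute the last equation into the first and set $\omega=ar_1/(\epsilon\delta)\neq0$. This gives
\begin{equation}\label{eq:key}
\frac{r_1}{r}=\frac{ka_2}{a}=1+\frac h2\epsilon\delta\omega=g^{-1},\qquad ar=\epsilon\delta\omega g.
\end{equation}

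Now define vectors $P,R,\nu$ by
\[
\hat F=\left[\frac{P}{a\lambda},\ \frac{\lambda R}{r},\ \nu\right].
\]
In view of \eqref{eq:key}, the last two columns of $\hat F_1=\hat F\hat U$ and the first and third columns of $\hat F_2=\hat F\hat V$ are exactly the four equations \eqref{eq:gauss}. In particular $P_2-P=R_1-R$, so there is a map $f^\lambda$ on $\Omega$ with edges $P$ and $R$. For $h=1$ we take $f^\lambda=\nu$, and for $h=0$ the vector $\nu$ is the constant $\xi_0$. In both cases $\nu=hf^\lambda+(1-h)\xi_0$, and (b) holds. Condition (c) follows from $\det[P,R,\xi]=ar\det\hat F=\epsilon\delta\omega g$.

The first column of $\hat U^{-1}$ and the second column of $\hat V^{-1}$ give
\[
\hat F_1^{-1}P=a\lambda\,\tp[1,-b\lambda,0],\qquad
\hat F_2^{-1}R=r\lambda^{-1}\,\tp[-sk^{-1}\lambda^{-1},k,0].
\]
Thus the edges arriving at a vertex, like those leaving it, lie in the span of the first two columns of $\hat F$ at that vertex. This is (a). The same formulas yield
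\[
\det[P,P_1,\nu_1]=aa_1b\,\lambda^3,\qquad \det[R_2,R,\nu_2]=rr_2sk^{-1}\lambda^{-3}.
\]
So $f^\lambda$ has data $(\omega,\lambda^3A,\lambda^{-3}B)$ with $\omega,A,B$ independent of $\lambda$, and it is the associated family of its member $f$ at $\lambda=1$. Finally $\hat F D(a/\epsilon)$ is the matrix \eqref{eq:frame} by \eqref{eq:key}, and it equals $\id$ at $(0,0)$.
\end{proof}

We come to the theorem of Kobayashi and Matsuura \cite[Theorem 2.2]{KM}. By \eqref{eq:X} and \eqref{eq:Y}, the potentials below are the same matrices as theirs.

\begin{Theorem}[Representation formula]\label{thm:main}
Let $\epsilon,\delta>0$ and $H\in\{-1,0\}$.
\begin{enumerate}
\item Let $F$ be the extended frame of a discrete indefinite affine sphere. Then every $F^m_n$ has Birkhoff decompositions
\[
F^m_n=F^+_nF^-_{n,m}=G^-_mG^+_{n,m}
\]
with $F^+\in\Lambda^+_*$, $F^-\in\Lambda^-$, $G^-\in\Lambda^-_*$ and $G^+\in\Lambda^+$, in which $F^+$ depends only on $n$ and $G^-$ only on $m$. These factors satisfy
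\begin{equation}\label{eq:pot}
\begin{aligned}
F^+_{n+1}&=F^+_n\xi^+_n,&\qquad \xi^+_n&=X(\epsilon\alpha_{n+1},\epsilon\beta_{n+1}),\\
G^-_{m+1}&=G^-_m\xi^-_m,&\xi^-_m&=Y(\delta\rho_{m+1},\delta\sigma_{m+1}),
\end{aligned}
\end{equation}
for real sequences $\alpha,\beta,\rho,\sigma$, of which $\alpha$ and $\rho$ have no zeros.

\item Conversely, let such sequences be given, and let $F^+$, $G^-$ solve \eqref{eq:pot} with $F^+_0=G^-_0=\id$. Let $\Omega$ be a rectangle on which the Birkhoff decomposition
\begin{equation}\label{eq:split}
(G^-_m)^{-1}F^+_n=V^+_{n,m}(V^-_{n,m})^{-1},\qquad V^+\in\Lambda^+_*,\quad V^-\in\Lambda^-,
\end{equation}
exists, and put $\hat F^m_n=F^+_nV^-_{n,m}=G^-_mV^+_{n,m}$. Then there are diagonal matrices $D^m_n$, independent of $\lambda$, such that $(D^0_0)^{-1}\hat F^m_nD^m_n$ is the extended frame of a discrete indefinite affine sphere on $\Omega$. If $H=-1$, the third column of this frame is the position vector.
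\end{enumerate}
\end{Theorem}

\begin{proof}
(1) We go from $(0,0)$ to $(n,0)$ and then to $(n,m)$. By Lemma \ref{lem:lax}, we have $F^0_n\in\Lambda^+$ and $(F^0_n)^{-1}F^m_n\in\Lambda^-$. Let $D(u_n)$ be the constant term of $F^0_n$. Then
\[
F^+_n=F^0_nD(u_n)^{-1},\qquad F^-_{n,m}=D(u_n)(F^0_n)^{-1}F^m_n
\]
is the first decomposition. Write $U^0_n=X(\epsilon,b)D(\kappa)$. Then $u_{n+1}=u_n\kappa$, and \eqref{eq:conj} gives
\[
\xi^+_n=D(u_n)\,U^0_n\,D(u_{n+1})^{-1}=X(\epsilon u_n,u_n^{-2}b).
\]
Hence $\alpha_{n+1}=u_n\neq0$.

In the same way $F^m_0\in\Lambda^-$ and $(F^m_0)^{-1}F^m_n\in\Lambda^+$. So the second decomposition exists with $G^-_m=F^m_0D(v_m)^{-1}$, where $D(v_m)$ is the constant term of $F^m_0$. Writing $V^m_0=Y(r,s)D(k)$, we get $\xi^-_m=Y(v_m^{-1}r,v_m^2s)$. Here $r=\delta\omega^m_0g^m_0\neq0$, so $\rho_{m+1}\neq0$.

(2) We have $\hat F^0_0=\id$, and the two expressions for $\hat F$ give
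\begin{equation}\label{eq:MC}
\begin{aligned}
\hat F^{-1}\hat F_1&=(V^+)^{-1}V^+_1=(V^-)^{-1}\xi^+V^-_1,\\
\hat F^{-1}\hat F_2&=(V^-)^{-1}V^-_2=(V^+)^{-1}\xi^-V^+_2.
\end{aligned}
\end{equation}
By Proposition \ref{prop:coset}, the first loop equals $X(a,b)$ with $a\neq0$. It has no diagonal factor because it lies in $\Lambda^+_*$. The second loop equals $Y(r,s)D(k)$ with $r\neq0$. Proposition \ref{prop:surface} completes the proof.
\end{proof}

\begin{Remark}
In \cite{KM} the decompositions are taken near $(0,0)$. Part (1) shows that no restriction is needed for an extended frame. In part (2) the shape of $\Omega$ was used only to sum the edges $P$, $R$ to a map, so any simply connected union of squares containing the square $\{0,1\}^2$ serves equally well.

For given sequences and a bounded $\Omega$, the decomposition \eqref{eq:split} exists whenever $\epsilon$ and $\delta$ are small, because $\phi=(G^-_m)^{-1}F^+_n$ is then close to $\id$. Indeed, by the classical Birkhoff theorem \cite[Theorem 8.1.2]{PS}, a smooth loop close to $\id$ is uniquely a product $\phi_+\phi_-^{-1}$, where $\phi_+$ and $\phi_-$ extend holomorphically and invertibly to $|\lambda|<1$ and to $1<|\lambda|\le\infty$, and $\phi_+(0)=\id$. Uniqueness passes reality and \eqref{eq:Q} on to $\phi_\pm$. Each of the expressions $\det\phi_\pm$ and $\tp\phi_\pm(-\lambda)T\phi_\pm(\lambda)$ is the same for both signs. They are therefore constant, and equal to $1$ and $T$.

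Some restriction is necessary in part (2). On the axes we have $\hat F^0_n=F^+_n$ and $\hat F^m_0=G^-_m$, and \eqref{eq:key} implies $r_1(2-har)=2r$. So \eqref{eq:split} fails at $(n,m)=(1,1)$ if $h\epsilon\delta\alpha_n\rho_m=2$ there.
\end{Remark}

\subsection{Discrete indefinite improper affine spheres}

Let $H=0$, so that $g=1$ and $\xi=\xi_0$. In \cite[Corollary 2.7]{KM} a formula in terms of two plane curves is deduced from the loop group representation. It can also be checked directly, as de Vargas and Craizer \cite{VC} did, and we add a short argument of that kind. We write $\Delta x_n=x_{n+1}-x_n$. The symbol ${\sum}^n_kx_k$ denotes the sequence which vanishes at $n=0$ and increases by $x_n$ from $n-1$ to $n$.

\begin{Proposition}
For curves $\gamma^1\colon I\to\R^2$ and $\gamma^2\colon J\to\R^2$, the map
\[
f^m_n=\begin{bmatrix}\gamma^1_n+\gamma^2_m\\ z^m_n\end{bmatrix},\qquad
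z^m_n=\det[\gamma^1_n,\gamma^2_m]+{\sum}^n_k\det[\gamma^1_{k-1},\gamma^1_k]-{\sum}^m_k\det[\gamma^2_{k-1},\gamma^2_k],
\]
is a discrete indefinite improper affine sphere, singular where $\omega=0$, with the data
\[
\epsilon\delta\omega^m_n=\det[\Delta\gamma^1_n,\Delta\gamma^2_m],\quad
\epsilon^3A_n=\det[\Delta\gamma^1_{n-1},\Delta\gamma^1_n],\quad
\delta^3B_m=\det[\Delta\gamma^2_m,\Delta\gamma^2_{m-1}].
\]
The curves $\diag(\lambda,\lambda^2)\gamma^1$ and $\diag(\lambda^{-2},\lambda^{-1})\gamma^2$ give its associated family. Up to an equiaffine transformation, every discrete indefinite improper affine sphere has this form.
\end{Proposition}

\begin{proof}
We have
\[
z_1-z=\det[\gamma^1_n-\gamma^2_m,\Delta\gamma^1_n],\qquad
z_2-z=\det[\gamma^1_n-\gamma^2_m,\Delta\gamma^2_m].
\]
Neither right-hand side changes when $\gamma^1-\gamma^2$ is evaluated at the other end of the edge. So all edges at $(n,m)$ lie in the graph of the linear form $\det[\gamma^1_n-\gamma^2_m,\,\cdot\,]$, which is (a). The same formulas give $P_2-P=\det[\Delta\gamma^1_n,\Delta\gamma^2_m]\,\xi_0$. Conditions (b) and (c), the data, and their dependence on $\lambda$ follow at once.

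Conversely, let $f$ be improper. By (b) its first two components have the form $\gamma^1_n+\gamma^2_m$. Let $f'$ be the map built from these curves. By (c), the maps $f$ and $f'$ have the same $\omega$, so the difference $u$ of their heights has zero mixed difference. At each vertex the planes of $f$ and $f'$ are graphs of linear forms on $\R^2$; let $L$ be the difference of these forms. It maps the projection of each edge at the vertex to the increment of $u$ along that edge. Opposite edges of a square have equal projections and equal increments, so the four forms $L$ at its corners agree on the basis $\Delta\gamma^1_n,\Delta\gamma^2_m$. Hence $L$ is constant, and $f$ differs from $f'$ by a shear and a translation.
\end{proof}

\begin{Remark}
For the surface of Theorem \ref{thm:main} (2), the curves can be read off from $\hat F^0_n=F^+_n$ and $\hat F^m_0=G^-_m$. Put $b_n=\epsilon{\sum}^n_k\beta_k$ and $s_m=\delta{\sum}^m_k\sigma_k$. Up to the constant factor $(D^0_0)^{-1}$, the edges of the curves for $f^\lambda$ are
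\[
\Delta\gamma^1_n=\epsilon\alpha_{n+1}\,\tp[\lambda,\ b_n\lambda^2],\qquad
\Delta\gamma^2_m=\delta\rho_{m+1}\,\tp[s_m\lambda^{-2},\ \lambda^{-1}].
\]
This recovers the data $\omega^m_n=(1-b_ns_m)\alpha_{n+1}\rho_{m+1}$, $A_n=\alpha_{n+1}\alpha_n\beta_n$ and $B_m=\rho_{m+1}\rho_m\sigma_m$ found in \cite[Theorem 2.5]{KM}.
\end{Remark}

\begin{Example}
The elementary loops also make the simplest proper case explicit. Let $H=-1$ and $\beta=\sigma=0$, and put $x=\epsilon{\sum}^n_k\alpha_k$, $y=\delta{\sum}^m_k\rho_k$ and $\tau=1-xy/2$. Then $F^+_n=M(x)$ and $G^-_m=M(y)^\vee$. Where $\tau\neq0$, multiplying out shows that
\[
\hat F=M(x)\,M(y/\tau)^\vee D(\tau^2)=M(y)^\vee M(x/\tau).
\]
The third column $\tau^{-1}\,\tp[\lambda x,\ \lambda^{-1}y,\ 1+xy/2]$ is a net on the one-sheeted hyperboloid $\tp p\,Tp=1$ after the sign of its first component is reversed. Equivalently, its components $p^1,p^2,p^3$ satisfy $(p^3)^2-2p^1p^2=1$.
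\end{Example}

\end{document}
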